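\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[a4paper, total={6in, 8in}]{geometry}

\newcommand{\ep}{\varepsilon}
\newcommand{\ex}{{\rm ex}}
\newcommand{\Nm}{{\rm Nm}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{A uniform Tur\'an bound for unavoidable patterns in many colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, for all $n$, $r$ and $t$, every $r$-edge-coloring of $K_n$ with at least $r^{29r}n^{2-1/t}$ edges in each color contains a member of the family $\mathcal{F}_t^r$ of unavoidable patterns. Bowen, Hansberg, Montejano and M\"uyesser conjectured, and Gir\~ao and Hancock proved, that $C(r,t)n^{2-1/t}$ edges suffice for large $n$. Our constant does not depend on $t$, and we show that its dependence on $r$ is best possible up to the factor $29$ in the exponent.

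For $t\geq 4$, the exponent $2-1/t$ is known to be tight only under the K\H{o}v\'ari--S\'os--Tur\'an conjecture. We derive our bound from two stronger results whose tightness needs no conjecture. In particular, for large $r$ and every $t\geq2$, the number of copies of $K_{t,t}$ in each color that forces a member of $\mathcal{F}_t^r$ in a large complete graph is $r^{\Theta(rt^2)}n^t$.
\end{abstract}

\section{Introduction}

Ramsey's theorem finds a highly structured piece in every edge-coloring of a large complete graph, but that piece sees only one color. When every color class is large, one can ask for a structured piece that sees them all. The relevant structures are the following.

A \emph{blow-up} in an edge-colored complete graph is a collection of disjoint vertex sets, called \emph{parts}, such that each part is a monochromatic clique and the complete bipartite graph between any two parts is monochromatic.

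\begin{definition}[\cite{BLM}]
The family $\mathcal{F}_t^r$ consists of the $r$-edge-colored complete graphs whose vertex set is partitioned by a blow-up with parts of size $t$, in such a way that all $r$ colors appear, and deleting any one part makes some color disappear.
\end{definition}

Any blow-up with parts of size $t$ that uses all $r$ colors contains a member of $\mathcal{F}_t^r$, since we may delete parts for as long as no color is lost.

For two colors, Bollob\'as conjectured that a positive density of each color forces such a pattern. Cutler and Mont\'agh \cite{CM} proved this, and Fox and Sudakov \cite{FS} showed that $(16/\ep)^{2t+1}$ vertices are enough at density $\ep$. The extension to more colors is due to Bowen, Lamaison and M\"uyesser.

\begin{theorem}[\cite{BLM}]\label{thm:BLM}
For each $r\geq2$ there is a constant $c(r)$ such that, whenever $n\geq\ep^{-c(r)t}$, every $r$-edge-coloring of $K_n$ with at least $\ep\binom n2$ edges in each color contains a member of $\mathcal{F}_t^r$.
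\end{theorem}

\subsection{Tur\'an bounds for unavoidable patterns}

Far fewer than $\ep\binom n2$ edges of each color are needed when $n$ is large. The following parameter measures how many.

\begin{definition}[\cite{BHMM}]
Let $\ex_r(K_n,\mathcal{F}_t^r)$ be the least integer $m\geq0$ such that every $r$-edge-coloring of $K_n$ with more than $m$ edges in each color contains a member of $\mathcal{F}_t^r$.
\end{definition}

For $r=2$, Caro, Hansberg and Montejano \cite{CHM} gave a subquadratic bound, which Gir\~ao and Narayanan \cite{GN} improved to $O_t(n^{2-1/t})$. For general $r$, Bowen, Hansberg, Montejano and M\"uyesser \cite{BHMM} proved that
\[
\ex_r(K_n,\mathcal{F}_t^r)=O_{r,t}\big(n^{2-1/(tr^{r-1})}\big)
\]
and conjectured that the exponent can be lowered to $2-1/t$. Gir\~ao and Hancock confirmed the conjecture, and theirs is the closest earlier result to ours.

\begin{theorem}[\cite{GH}]\label{thm:GH}
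For all $r\geq2$ and $t\geq1$ there is a constant $C(r,t)$ such that $\ex_r(K_n,\mathcal{F}_t^r)\leq C(r,t)n^{2-1/t}$ for all sufficiently large $n$.
\end{theorem}

Neither of Theorems \ref{thm:BLM} and \ref{thm:GH} contains the other. The first allows $t$ to be of order $\log n$, but loses a factor $c(r)$ in the exponent. The second has the conjectured exponent, but treats $r$ and $t$ as fixed. Our main theorem has the conjectured exponent over the whole range of parameters, with a constant independent of $t$.

\begin{theorem}\label{thm:main}
For all integers $r\geq2$ and $t,n\geq1$,
\[
\ex_r(K_n,\mathcal{F}_t^r)\leq r^{29r}\,n^{2-1/t}.
\]
\end{theorem}

Since $\binom n2\geq n^2/4$ for $n\geq2$, and $r^r\geq4$, it follows that the conclusion of Theorem \ref{thm:BLM} holds as soon as
\[
n\geq\big(r^{30r}/\ep\big)^t .
\]
Thus the exponent of $1/\ep$ is exactly $t$, whatever the number of colors.

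One might hope that a much smaller constant works once $n$ is large in terms of $r$ and $t$. The next result shows that this is not so.

\begin{theorem}\label{thm:lower}
There is an absolute constant $r_0$ such that the following hold for all $r\geq r_0$ and $t\geq2$.
\begin{enumerate}[(a)]
\item If $\ex(n,K_{t,t})\geq\kappa n^{2-1/t}$ for all large $n$, then $\ex_r(K_n,\mathcal{F}_t^r)\geq\kappa\, r^{r/3}n^{2-1/t}$ for all large $n$.
\item There are infinitely many $n$ with $\ex_r(K_n,\mathcal{F}_t^r)\geq r^{r/3}\,\ex(n,K_{t,t})$.
\end{enumerate}
\end{theorem}

For $t\in\{2,3\}$ one can take $\kappa=1/3$ by \cite{Brown,ERS}. In these cases we obtain, for $r\geq r_0$ and large $n$,
\begin{equation}\label{eq:order}
\ex_r(K_n,\mathcal{F}_t^r)=r^{\Theta(r)}\,n^{2-1/t}.
\end{equation}
For $t\geq4$, the existence of a positive $\kappa$ is the conjecture of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}.

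\subsection{Two tight strengthenings}

If we weaken the hypothesis of Theorem \ref{thm:main}, or strengthen its conclusion, we get statements that are tight for every $t\geq2$ without any conjecture. We use the following structure, whose balanced version is also the target of the proofs in \cite{BHMM,BLM}.

\begin{definition}
A \emph{$(t,s)$-frame} in an $r$-edge-colored complete graph is a blow-up with $2r$ parts $X_1,Y_1,\dots,X_r,Y_r$ such that, for each $i\in[r]$, we have $|X_i|=t$ and $|Y_i|=s$, and the edges between $X_i$ and $Y_i$ have color $i$.
\end{definition}

For $s\geq t$, every $(t,s)$-frame contains a member of $\mathcal{F}_t^r$. To find a frame, it is enough that each color has many copies of $K_{t,t}$, however few edges it has.

\begin{theorem}\label{thm:copies}
Let $r\geq2$ and $s\geq t\geq2$. Every $r$-edge-coloring of $K_n$ with at least $(r^{28rs}n)^t$ copies of $K_{t,t}$ in each color contains a $(t,s)$-frame.

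Moreover, if $s=t$ and one copy of $K_{t,t}$ of each color is chosen uniformly and independently at random, then the sides of these copies form a $(t,t)$-frame with probability at least $r^{-28r^2t^2}$.
\end{theorem}

\begin{theorem}\label{thm:frames}
Let $r\geq2$ and $s\geq t\geq2$. Every $r$-edge-coloring of $K_n$ with at least $r^{29rs/t}n^{2-1/t}$ edges in each color contains a $(t,s)$-frame.
\end{theorem}

The matching constructions are as follows.

\begin{theorem}\label{thm:tight}
There is an absolute constant $r_0$ such that the following hold for all $r\geq r_0$ and $t\geq2$.
\begin{enumerate}[(a)]
\item For all large $n$, some $r$-edge-coloring of $K_n$ has at least $(r^{rt/3}n)^t$ copies of $K_{t,t}$ in each color and no member of $\mathcal{F}_t^r$.
\item If $s>t!$, then for all large $n$, some $r$-edge-coloring of $K_n$ has at least $r^{rs/(3t)}n^{2-1/t}$ edges in each color and no $(t,s)$-frame.
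\end{enumerate}
\end{theorem}

\subsection{Organization of the paper}

In Section \ref{sec:upper} we prove Theorem \ref{thm:copies} and deduce Theorems \ref{thm:frames} and \ref{thm:main}. Section \ref{sec:lower} describes one construction, which yields both Theorem \ref{thm:lower} and Theorem \ref{thm:tight}. Section \ref{sec:discussion} records what remains open.

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:copies} and \ref{thm:frames}}\label{sec:upper}

We build the frame one color at a time, and never shrink a part once it is chosen. After choosing $X_i$ and $Y_i$, we discard every vertex that sends more than one color to $X_i$ or more than one color to $Y_i$. The danger is that this destroys too many copies of $K_{t,t}$ in a color that we still have to treat.

A form of dependent random choice (see \cite{DRC}), in which we sample whole copies of $K_{t,t}$ in place of vertices, bounds a weighted sum of the losses suffered by the remaining colors. Any single color could bear the entire loss in a round, and allowing for this in every round would cost an extra factor $r$ in the exponent of the constant. We avoid that cost by adapting both the weights and the order of the colors as we go.

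\subsection{Preliminaries}

Throughout this section, $r\geq2$ and $s\geq t\geq2$ unless stated otherwise. We begin with the standard Erd\H{o}s--Szekeres bound, in the form we need.

\begin{lemma}\label{lem:ramsey}
Every $r$-edge-colored complete graph on $r^{r(s-2)+1}$ vertices contains a monochromatic $K_s$.
\end{lemma}

\begin{proof}
In a set of $r^a$ vertices with $a\geq1$, any vertex is joined in one color to at least $\lceil(r^a-1)/r\rceil=r^{a-1}$ of the others. With $m=r(s-2)+1$, we can therefore find vertices $v_1,\dots,v_{m+1}$ such that each $v_i$ with $i\leq m$ is joined to all later ones in a single color. For some $s-1$ of the indices $i\leq m$ this color is the same. These vertices and $v_{m+1}$ form the clique.
\end{proof}

A \emph{biclique} of a graph is an ordered pair $(X,Z)$ of disjoint $t$-sets with all edges between them present. Each copy of $K_{t,t}$ gives two bicliques. We write $N(X)$ for the common neighborhood of $X$.

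The next lemma applies the averaging argument for Ramsey multiplicity \cite{Erdos} to each side of a biclique. It will matter that the distribution does not depend on the family $\mathcal{P}$.

\begin{lemma}\label{lem:random}
Let $K\geq s$ be an integer, and let $G$ be a graph on at most $n$ vertices with $b\geq K^{2t}n^t$ bicliques. Choose $(X,Z)$ uniformly among the bicliques with $|N(X)|\geq s$, and then choose $Y$ uniformly among the $s$-subsets of $N(X)$.

Let $\mathcal{P}$ be any family of vertex sets such that every set of $K$ vertices of $G$ contains a member of $\mathcal{P}$ of size $t$ and a member of $\mathcal{P}$ of size $s$. Then
\[
\mathbb{P}(X\in\mathcal{P}\text{ and }Y\in\mathcal{P})\geq2K^{-2s}.
\]
If $s=t$, then $(X,Y)$ is a uniformly random biclique of $G$.
\end{lemma}

\begin{proof}
Let $u\in\{t,s\}$. In any set of at least $K$ vertices, the proportion of $u$-subsets that lie in $\mathcal{P}$ is at least $1/\binom Ku$, as we see by averaging over its $K$-subsets.

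Put $a=\binom Kt\leq K^t/2$. For every $t$-set $Z$, the number of $t$-subsets of $N(Z)$ in $\mathcal{P}$ is at least $\binom{|N(Z)|}{t}/a-1$. Indeed, this follows from the above if $|N(Z)|\geq K$, and is trivial otherwise. Summing over $Z$, at least $b/a-n^t$ bicliques $(X,Z)$ have $X\in\mathcal{P}$. At most $an^t$ bicliques have $|N(X)|<K$. Hence the number of bicliques with $X\in\mathcal{P}$ and $|N(X)|\geq K$ is at least
\[
\frac ba-(a+1)n^t\geq\frac{2b}{K^t}-K^tn^t\geq\frac b{K^t}.
\]
Taking $\mathcal{P}$ to be the family of all sets shows that the random choice is well defined. For general $\mathcal{P}$, we have $X\in\mathcal{P}$ and $|N(X)|\geq K$ with probability at least $K^{-t}$. Given any such $X$, we have $Y\in\mathcal{P}$ with probability at least $1/\binom Ks\geq2K^{-s}$. As $t\leq s$, the bound follows.

If $s=t$, every biclique satisfies $|N(X)|\geq s$, and $Y$ and $Z$ have the same distribution given $X$. This proves the last assertion.
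\end{proof}

\subsection{Adding one color}

Fix an $r$-edge-coloring of $K_n$ with vertex set $V$, and put
\[
L=rs.
\]
For $U\subseteq V$, let $b_j(U)$ be the number of bicliques of color $j$ inside $U$. We say that a vertex $v$ is \emph{uniform to} a set $W$ if $v\notin W$ and all edges from $v$ to $W$ have the same color.

\begin{lemma}\label{lem:step}
Let $U\subseteq V$ be partitioned into at most $r^{2r-2}$ sets, called \emph{types}, and let $i$ be a color with $b_i(U)\geq(r^{12L}n)^t$. Let $J'$ be a possibly empty set of colors with $b_j(U)>0$ for all $j\in J'$, and let $(h_j)_{j\in J'}$ be positive integers with $2t\sum_{j\in J'}h_j\leq5L$. Then there are disjoint sets $X,Y\subseteq U$ with $|X|=t$ and $|Y|=s$ such that:
\begin{enumerate}[(i)]
\item each of $X$ and $Y$ is a monochromatic clique contained in a single type, and all edges between $X$ and $Y$ have color $i$;
\item the set $U'$ of vertices of $U$ that are uniform to $X$ and uniform to $Y$ satisfies
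\[
\prod_{j\in J'}\left(\frac{b_j(U')}{b_j(U)}\right)^{h_j}\geq r^{-12Ls}.
\]
\end{enumerate}
If $s=t$, there are at least $r^{-12Ls}\,b_i(U)$ such pairs $(X,Y)$.
\end{lemma}

\begin{proof}
Let $K=r^{6L}$ and $\delta=K^{-2s}=r^{-12Ls}$. The graph of color $i$ on $U$ satisfies the hypothesis of Lemma \ref{lem:random}. Let $(X,Y)$ be the random pair defined there, and let $\pi(X,Y)\in[0,1]$ be the product in (ii).

For each $j\in J'$, sample $h_j$ uniformly random bicliques of color $j$ inside $U$, independently of each other and of $(X,Y)$. Let $T$ be the set of all their vertices, so that $|T|\leq5L$. For fixed $(X,Y)$, the probability that $T\subseteq U'$ is exactly $\pi(X,Y)$.

Now fix $T$ instead. Let $\mathcal{P}_T$ be the family of monochromatic cliques $W\subseteq U\setminus T$ such that $W$ lies in a single type and every vertex of $T$ is uniform to $W$. We check that Lemma \ref{lem:random} applies to $\mathcal{P}_T$. Any $K$ vertices of $U$ include at least $K-5L\geq K/r$ vertices outside $T$. Classify these by their type and by the list of colors they send to $T$. There are at most $r^{2r-2+5L}$ classes, so some class has at least
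\[
r^{6L-1-(2r-2+5L)}=r^{r(s-2)+1}
\]
vertices. By Lemma \ref{lem:ramsey}, this class contains a monochromatic clique of size $s$. That clique and its $t$-subsets belong to $\mathcal{P}_T$, as required.

Thus, for every $T$, we have $X,Y\in\mathcal{P}_T$ with probability at least $2\delta$. When this happens, (i) holds and $T\subseteq U'$. Therefore
\[
\mathbb{E}\big[\mathbf{1}_{\text{(i) holds}}\cdot\pi(X,Y)\big]
=\mathbb{P}\big(\text{(i) holds and }T\subseteq U'\big)\geq2\delta .
\]
Pairs with $\pi(X,Y)<\delta$ contribute at most $\delta$ to the expectation. As $\pi\leq1$, properties (i) and (ii) hold together with probability at least $\delta$. This proves existence. When $s=t$, the pair $(X,Y)$ is uniform among the $b_i(U)$ bicliques, which gives the count.
\end{proof}

\subsection{Proof of Theorem \ref{thm:copies}}

We track the remaining colors by a sum of reciprocals. This potential is modeled on the barrier functions of Batson, Spielman and Srivastava \cite{BSS}.

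\begin{proof}[Proof of Theorem \ref{thm:copies}]
By hypothesis, $b_j(V)\geq(r^{28L}n)^t$ for every color $j$. Whenever $b_j(U)>0$, define the \emph{slack} of color $j$ in $U$ by
\[
\sigma_j(U)=16L-\frac1t\log_r\frac{b_j(V)}{b_j(U)}.
\]
The slack cannot increase when $U$ shrinks. If $\sigma_j(U)>0$, then
\begin{equation}\label{eq:enough}
b_j(U)\geq r^{-16Lt}\,b_j(V)\geq(r^{12L}n)^t.
\end{equation}

The construction has $r$ rounds. Before each round we have a set $J\subseteq[r]$ of untreated colors, and a blow-up with parts $X_i,Y_i$ for $i\notin J$, where $|X_i|=t$, $|Y_i|=s$, and the edges between $X_i$ and $Y_i$ have color $i$. Let $U$ be the set of vertices that are uniform to each of these parts. We maintain the following invariant:
\begin{equation}\label{eq:invariant}
b_j(U)>0\text{ and }\sigma_j(U)>0\text{ for all }j\in J,
\qquad\text{and}\qquad
\sum_{j\in J}\frac1{\sigma_j(U)}\leq\frac1{16s}.
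\end{equation}
At the start, $J=[r]$ and $U=V$. Every slack equals $16L=16rs$, so \eqref{eq:invariant} holds.

\medskip\noindent\textit{\textbf{Choosing the next two parts.}}
Suppose that $J\neq\emptyset$, and write $\sigma_j=\sigma_j(U)$. Let $i\in J$ be the color of least slack, breaking ties by the smallest index. Put $J'=J\setminus\{i\}$ and
\[
h_j=\left\lceil\frac{24Ls}{t\sigma_j}\right\rceil\qquad(j\in J').
\]
By \eqref{eq:invariant} and $t\leq s$,
\[
2t\sum_{j\in J'}h_j\leq48Ls\sum_{j\in J'}\frac1{\sigma_j}+2tr\leq3L+2L=5L.
\]
Partition $U$ into types according to the colors that a vertex sends to the parts already chosen. There are at most $2r-2$ such parts, so there are at most $r^{2r-2}$ types. By \eqref{eq:enough}, Lemma \ref{lem:step} applies. Let $(X_i,Y_i)$ be any pair that it provides.

The sets $X_i$ and $Y_i$ lie in $U$, so they are disjoint from the earlier parts. Each lies in a single type, so it is joined monochromatically to every earlier part. With property (i), this shows that adding $X_i$ and $Y_i$ gives a blow-up of the required form. The vertices uniform to all its parts are exactly those in the set $U'$ of Lemma \ref{lem:step}.

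\medskip\noindent\textit{\textbf{Checking the invariant.}}
By property (ii), $b_j(U')>0$ for all $j\in J'$. Write $\sigma_j(U')=(1-u_j)\sigma_j$, where $u_j\geq0$. Then $b_j(U')/b_j(U)=r^{-tu_j\sigma_j}$, so (ii) says that
\[
\sum_{j\in J'}h_j\,t\sigma_j\,u_j\leq12Ls .
\]
Since $h_jt\sigma_j\geq24Ls$, we get $\sum_{j\in J'}u_j\leq1/2$. In particular, all new slacks are positive. We have $1/(1-u)\leq1+2u$ for $0\leq u\leq1/2$, and $\sigma_j\geq\sigma_i$ by the choice of $i$. Hence
\[
\sum_{j\in J'}\frac1{\sigma_j(U')}
\leq\sum_{j\in J'}\frac{1+2u_j}{\sigma_j}
\leq\sum_{j\in J'}\frac1{\sigma_j}+\frac2{\sigma_i}\sum_{j\in J'}u_j
\leq\sum_{j\in J}\frac1{\sigma_j}.
\]
So \eqref{eq:invariant} holds for $J'$ and $U'$. After $r$ rounds we have a $(t,s)$-frame.

\medskip\noindent\textit{\textbf{Counting frames.}}
Let $s=t$. By Lemma \ref{lem:step} and \eqref{eq:enough}, the round that treats color $i$ offers at least
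\[
r^{-12Lt}\,b_i(U)\geq r^{-28rt^2}\,b_i(V)
\]
valid choices. Choose one uniformly random biclique of each color in $V$, independently, and reveal the biclique of color $i$ only when the procedure selects $i$. Given any successful history, that biclique is still uniform, so it is a valid choice with probability at least $r^{-28rt^2}$. All $r$ rounds therefore succeed with probability at least $r^{-28r^2t^2}$. Whether the sides form a $(t,t)$-frame does not depend on the order of the two sides of a biclique, so the same bound holds for random copies of $K_{t,t}$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:frames} and \ref{thm:main}}

To pass from edges to copies of $K_{t,t}$ we use the convexity argument of \cite{KST}. We include it to keep track of the constants.

\begin{lemma}\label{lem:kst}
Let $D>0$ satisfy $D^t\geq2t$. A graph with $n$ vertices and at least $Dn^{2-1/t}$ edges contains at least $\big(D^tn/(4t^2)\big)^t$ copies of $K_{t,t}$.
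\end{lemma}

\begin{proof}
The graph has at most $n^2$ edges, so $n\geq D^t$, and hence $Dn^{1-1/t}\geq D^t\geq2t$. The function $g(x)=\max\{x-t,0\}^t$ is convex and nondecreasing, and $d(d-1)\cdots(d-t+1)\geq g(d)$ for all integers $d\geq0$.

For a $t$-tuple $\mathbf{x}$ of vertices, let $c(\mathbf{x})$ be the number of its common neighbors if its entries are distinct, and $0$ otherwise. By convexity,
\[
\sum_{\mathbf{x}}c(\mathbf{x})\geq\sum_vg(\deg v)\geq n\,g\big(2Dn^{1-1/t}\big)\geq n\big(Dn^{1-1/t}\big)^t=D^tn^t .
\]
By convexity again, the number of labeled copies of $K_{t,t}$ is at least
\[
\sum_{\mathbf{x}}g(c(\mathbf{x}))\geq n^tg(D^t)\geq(D^tn/2)^t.
\]
Each copy has $2(t!)^2\leq(2t^2)^t$ labelings.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:frames}]
Apply Lemma \ref{lem:kst} to each color with $D=r^{29rs/t}$. Since $r^{rs}\geq4^t\geq4t^2$, every color has at least $(r^{28rs}n)^t$ copies of $K_{t,t}$. Theorem \ref{thm:copies} now gives a $(t,s)$-frame.
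\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $t\geq2$, apply Theorem \ref{thm:frames} with $s=t$. For $t=1$, take one edge of each color. Their vertices, regarded as parts of size one, form a blow-up that uses all the colors.
\end{proof}

\section{Proofs of Theorems \ref{thm:lower} and \ref{thm:tight}}\label{sec:lower}

For two colors, the known lower bound takes one color class to be a bipartite $K_{t,t}$-free graph \cite{GN}. Our sparse colors will contain many copies of $K_{t,t}$, but each suitable copy will have a side that is spread over many classes of a fixed partition. A random coloring between the classes then prevents these sides from lying in a common blow-up.

\subsection{The construction}

Let $s\geq t\geq2$, and set
\[
q=\lceil r/20\rceil,\qquad k=r-q-1,\qquad M=\lceil r^{0.35rs}\rceil,\qquad m=2kM.
\]
Since $\frac38\cdot\frac{19}{20}>0.35$, there is an absolute constant $r_0$ such that, for all $r\geq r_0$,
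\[
k\geq2,\qquad q^{3(k-1)/8}\geq2r^{0.35r},\qquad r^{r/60}\geq64r^2 .
\]
We assume $r\geq r_0$ from now on. Then $M\leq q^{3(k-1)s/8}$. Also, as $0.35=\frac13+\frac1{60}$ and $s\geq t$,
\begin{equation}\label{eq:gain}
\binom M2m^{-2+1/t}\geq\frac{M^{1/t}}{16r^2}\geq4r^{rs/(3t)}.
\end{equation}

\begin{lemma}\label{lem:base}
Let $I_1,\dots,I_k$ be disjoint sets of size $M$. There is a $q$-coloring $\psi$ of the pairs that meet two different sets $I_j$ with the following property. For every choice of $s$-sets $W_j\subseteq I_j$, $j\in[k]$, some $W_j\times W_{j'}$ with $j\neq j'$ is not monochromatic.
\end{lemma}

\begin{proof}
Color the pairs uniformly and independently at random. Since $s^2-1\geq3s^2/4$, the expected number of choices violating the property is
\[
\binom Ms^kq^{-(s^2-1)\binom k2}<\Big(Mq^{-3(k-1)s/8}\Big)^{sk}\leq1.\qedhere
\]
\end{proof}

Fix such a coloring $\psi$, using the colors $k+1,\dots,k+q$, and let $n$ be large. For each $a\in I_1\cup\dots\cup I_k$, take a nonempty set $V_a$ of vertices of $K_n$, called a \emph{class}. The classes are disjoint and have at most $n/2$ vertices in total. For $j\in[k]$, let $B_j=\bigcup_{a\in I_j}V_a$, and let $G_j$ be a graph on $B_j$ with no edge inside a class. The class sizes and the graphs $G_j$ will be specified in each application. We color $K_n$ as follows.
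\begin{enumerate}
\item Edges inside a class get color $r=k+q+1$.
\item Edges of $G_j$ get color $j$. The other edges between distinct classes of $B_j$ get color $k+1$.
\item If $a\in I_j$ and $a'\in I_{j'}$ with $j\neq j'$, all edges between $V_a$ and $V_{a'}$ get color $\psi(a,a')$.
\item Outside the classes, we place $q+1$ disjoint monochromatic cliques of order $\lfloor n/(2r)\rfloor$, one in each of the colors $k+1,\dots,r$. All edges still uncolored get color $r$.
\end{enumerate}
For $j\leq k$, the graph of color $j$ is exactly $G_j$. By rule 4, each of the other colors has $\Omega_r(n^2)$ edges and $\Omega_{r,t}(n^{2t})$ copies of $K_{t,t}$.

\begin{lemma}\label{lem:avoid}
This coloring has the following properties.
\begin{enumerate}[(a)]
\item If $s=t$ and no $G_j$ contains a $K_{t,t}$ between two classes, then there is no member of $\mathcal{F}_t^r$.
\item If, in every $G_j$, any $t$ vertices have fewer than $s$ common neighbors in each class, then there is no $(t,s)$-frame.
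\end{enumerate}
\end{lemma}

\begin{proof}
Call a subset of $B_j$ \emph{scattered} if it has at most one vertex in each class. Within $B_j$, color $r$ appears precisely on the edges inside classes. So a monochromatic clique in $B_j$ either lies in one class or is scattered. By rule 3 and Lemma \ref{lem:base}, no blow-up has a scattered part of size $s$ in each of $B_1,\dots,B_k$. In both cases, we show that the forbidden structure would have such parts.

(a) Consider a member of $\mathcal{F}_t^r$ and a color $j\leq k$. If color $j$ appears inside a part, that part is a clique of $G_j$, so it lies in $B_j$ and is scattered. Otherwise, color $j$ joins two parts completely, and both parts lie in $B_j$. By assumption they cannot each lie in a single class, so one of them is scattered.

(b) Consider a $(t,s)$-frame and a color $j\leq k$. Then $X_j,Y_j\subseteq B_j$, and $Y_j$ consists of $s$ common neighbors of $X_j$ in $G_j$. Hence $Y_j$ does not lie in one class, so it is scattered.
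\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

\begin{proof}
Take $s=t$, and let every class have $N=\lfloor n/m\rfloor$ vertices. Let $H$ be a $K_{t,t}$-free graph with $N$ vertices and $\ex(N,K_{t,t})$ edges, and identify each class with $V(H)$. In $G_j$, join two vertices from distinct classes of $B_j$ if the corresponding vertices are adjacent in $H$.

A $K_{t,t}$ between two classes would give one in $H$: its sides correspond to disjoint subsets of $V(H)$, because $H$ has no loops. By Lemma \ref{lem:avoid}(a), the coloring contains no member of $\mathcal{F}_t^r$.

Let $f(x)=\ex(x,K_{t,t})/x^{2-1/t}$ for integers $x\geq2$. This function is positive, and it is bounded by \cite{KST}. Each $G_j$ has $2\binom M2f(N)N^{2-1/t}=o(n^2)$ edges, so for large $n$ the colors $1,\dots,k$ are the sparsest. By \eqref{eq:gain}, for all large $n$,
\begin{equation}\label{eq:lower}
\ex_r(K_n,\mathcal{F}_t^r)\geq2\binom M2f(N)N^{2-1/t}\geq2r^{r/3}f(N)\,n^{2-1/t}.
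\end{equation}
This proves (a). As $f$ is positive and bounded, we cannot have $f(mN)>2f(N)$ for all large $N$. So $f(mN)\leq2f(N)$ for infinitely many $N$, and taking $n=mN$ in \eqref{eq:lower} proves (b).
\end{proof}

\subsection{Proof of Theorem \ref{thm:tight}}

\begin{proof}[Proof of Theorem \ref{thm:tight}(a)]
Take $s=t$. In each $B_j$, let one class have $N=\lfloor n/(3k)\rfloor$ vertices, and let the other $M-1$ classes be single vertices. For large $n$, the classes have at most $n/2$ vertices in total. Let $G_j$ be the complete bipartite graph between the large class and the other $M-1$ vertices of $B_j$.

Of any two classes of $B_j$, at least one is a single vertex, so there is no $K_{t,t}$ between them. By Lemma \ref{lem:avoid}(a), there is no member of $\mathcal{F}_t^r$. For large $n$, the number of copies of $K_{t,t}$ in $G_j$ is
\[
\binom{M-1}t\binom Nt\geq\left(\frac{(M-1)N}{t^2}\right)^t\geq\left(\frac{Mn}{8rt^2}\right)^t\geq\big(r^{rt/3}n\big)^t,
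\]
where the last step uses $r^{rt/60}\geq(64r^2)^t\geq8rt^2$. Each of the other colors has $\Omega_{r,t}(n^{2t})$ copies, which is more than required.
\end{proof}

For the second part we use the projective norm graphs of Alon, R\'onyai and Szab\'o \cite{ARS}. For a prime $p$, let $\Nm(z)=z^{1+p+\dots+p^{t-1}}$ be the norm from $\mathbb{F}_{p^t}$ to $\mathbb{F}_p$. It takes each nonzero value $(p^t-1)/(p-1)\geq p^{t-1}$ times. We need the following result of Koll\'ar, R\'onyai and Szab\'o.

\begin{lemma}[\cite{KRS}]\label{lem:norm}
Let $x_1,\dots,x_t\in\mathbb{F}_{p^t}$ be distinct, and let $c_1,\dots,c_t\in\mathbb{F}_p$. Then at most $t!$ elements $y\in\mathbb{F}_{p^t}$ satisfy $\Nm(x_\ell+y)=c_\ell$ for all $\ell\in[t]$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:tight}(b)]
Let $p$ be the largest prime with $p^t\leq n/m$. By the prime number theorem, $p^t=(1-o(1))n/m$. In particular, $p>M$ for large $n$. Label the classes of $B_j$ by $M$ distinct nonzero elements of $\mathbb{F}_p$, and identify the class labeled $a$ with $\mathbb{F}_{p^t}\times\{a\}$. In $G_j$, join $(x,a)$ and $(y,b)$ if
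\[
a\neq b\qquad\text{and}\qquad\Nm(x+y)=ab .
\]

Take distinct vertices $(x_1,a_1),\dots,(x_t,a_t)$ and a label $b$. A common neighbor $(y,b)$ satisfies $\Nm(x_\ell+y)=a_\ell b$ for all $\ell$. If two of the $x_\ell$ coincide, the corresponding labels differ, and there is no solution. Otherwise, Lemma \ref{lem:norm} gives at most $t!<s$ solutions. By Lemma \ref{lem:avoid}(b), there is no $(t,s)$-frame.

There are at least $p^{2t-1}$ edges of $G_j$ between any two classes of $B_j$. By \eqref{eq:gain},
\[
e(G_j)\geq\binom M2p^{2t-1}=(1-o(1))\binom M2\Big(\frac nm\Big)^{2-1/t}\geq r^{rs/(3t)}n^{2-1/t}
\]
for large $n$. Each of the other colors has $\Omega_r(n^2)$ edges.
\end{proof}

\section{Discussion}\label{sec:discussion}

We have established \eqref{eq:order} only for $t\in\{2,3\}$. For $t\geq4$, the order of magnitude of $\ex_r(K_n,\mathcal{F}_t^r)$ in $n$ remains open, as does that of $\ex(n,K_{t,t})$. It is natural to ask whether
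\[
\ex_r(K_n,\mathcal{F}_t^r)=O_{r,t}\big(\ex(n,K_{t,t})\big)
\]
can be proved without determining either side. We have not been able to do so. By Theorem \ref{thm:tight}(a), our sufficient condition on the number of copies of $K_{t,t}$ cannot be lowered to $o(n^t)$, so further progress has to use more about the color classes than this number.

The constants $1/3$ and $29$ in the exponents have not been optimized. Already for $t=2$, it would be interesting to know whether there is a constant $c$ such that
\[
\limsup_{n\to\infty}\frac{\ex_r(K_n,\mathcal{F}_2^r)}{n^{3/2}}=r^{(c+o(1))r}\qquad\text{as }r\to\infty,
\]
and, if so, to determine it.

\end{document}
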